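# Breaking ties consistently is enough: a short proof that VC classes are learnable with robust generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Ligett, Nissim, Roth and Wu proved that every class of VC dimension $d$ can be learned with error $\tilde O(\sqrt{d/n})$ in such a way that no post-processing of the output overfits the sample. We give a one-page proof. If an empirical risk minimizer breaks ties by a fixed order, then no query computed from its output overfits much more than its own loss does. This holds for every hypothesis class, and its proof is the proof of Hoeffding's inequality with one step changed. The theorem then follows from the ordinary VC bound, with a proper learner and a better rate.

## 1. The theorem and its earlier proofs

Let $\mathcal H$ be a nonempty class of functions $X\to\{0,1\}$. Put $Z=X\times\{0,1\}$ and $\ell_h(x,y)=\mathbf 1[h(x)\ne y]$. For a distribution $D$ on $Z$, a sample $S=(z_1,\dots,z_n)\sim D^n$ and a function $g$ on $Z$, write
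$$Dg=\mathbb E_{z\sim D}\,g(z),\qquad Sg=\frac1n\sum_{i=1}^n g(z_i).$$
As in [1], we take measurability for granted; Section 3.2 returns to this point.

An *adversary* is a possibly randomized map that sends a hypothesis $h$ to a query $f_h:Z\to[0,1]$. It may depend on $D$. A learner with output $\hat h$ is

- *$(\varepsilon,\delta)$-accurate* if $\Pr[D\ell_{\hat h}>\inf_{h\in\mathcal H}D\ell_h+\varepsilon]\le\delta$ for every $D$;
- *$(\varepsilon,\delta)$-robustly generalizing* if $\Pr[\,|Sf_{\hat h}-Df_{\hat h}|>\varepsilon]\le\delta$ for every $D$ and every adversary.

The first definition covers both PAC and agnostic learning. In the second, [1] splits $\delta$ into a failure probability over the sample and one over the coins. By Markov's inequality, our form with $\delta^2/4$ implies theirs with $\delta/2+\delta/2$, so only constants are affected.

> **Main theorem of [1]** (Theorem 3.14). Every class of VC dimension $d$ has a learner that is $(\varepsilon,\delta)$-accurate and $(\varepsilon,\delta)$-robustly generalizing with $\varepsilon=\tilde O(\sqrt{d/n})$, for every $\delta\in(0,1)$, provided $n\ge16d\log d\,\log^3(n/\delta)$.

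The learner in [1] is called a *compression learner*. By their Definition 3.2, this is an exact empirical risk minimizer (ERM) with values in $\mathcal H$ that factors through a sequence of sample points. The theorem puts no bound on the length of that sequence, and our learner meets the definition by using the whole sample. We do not construct a short compression scheme. That is the tool [1] imports from [2], and we avoid it.

### Earlier proofs

**Compression.** The proof in [1] starts from a compression scheme of size $O(d\log n\,\log(d\log n))$. David, Moran and Yehudayoff [2], following Freund [3], obtain this scheme from the VC bound by boosting or the minimax theorem. The adversary is then treated as a reconstruction map in the Littlestone–Warmuth generalization bound [4]. This gives
$$n\varepsilon^2=O\big(d\log n\,\log(d\log n)\,\log(n/\delta)\big).$$
The scheme of [2] outputs a majority vote, so this argument does not by itself give the proper learner that the definitions in [1] ask for. The recent proper schemes of Chernikov [5] have size $2^{O(d)}$.

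**Ghost samples.** The shortest other route I know comes from information-theoretic work of Alabdulmohsin [6] and of Steinke and Zakynthinou [7], who break ties in ERM by a well-ordering. Following [7], one adds a ghost sample and shows that the possible outputs are determined by their labelings of the enlarged sample. One then counts these labelings by the Sauer–Shelah lemma and converts the count into a generalization bound. The bounds stated in [7] are polynomial in $1/\delta$. Using conditional maximal leakage [8], or symmetrization and a union bound, the same count gives
$$n\varepsilon^2=O\big(d\log n+\log(1/\delta)\big).$$

### What is new

Both routes count the queries that the adversary might produce. We show that no counting is needed. We use the learner of [6, 7]:

> Fix a well-ordering of $\mathcal H$. Let $A(S)$ be the first hypothesis among those with the fewest mistakes on $S$.

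**Theorem 1.** Let $\mathcal H$ be any class and $\hat h=A(S)$. For every $D$, every adversary, every $n\ge1$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$|Sf_{\hat h}-Df_{\hat h}|\ \le\ \big(D\ell_{\hat h}-S\ell_{\hat h}\big)+2\sqrt{\frac{\ln((4n+2)/\delta)}{n}}.$$

The first term on the right is the ordinary generalization gap. So for this learner, robust generalization reduces to ordinary generalization. The main theorem follows at once, with a better rate and no condition on $n$.

**Theorem 2.** If $\mathcal H$ has VC dimension $d$, then the deterministic proper ERM $A$ is $(\varepsilon,\delta)$-accurate and $(\varepsilon,\delta)$-robustly generalizing for all $n\ge 1$ and $\delta\in(0,1)$, with
$$\varepsilon=O\left(\sqrt{\frac{d+\ln(2n/\delta)}{n}}\right).$$

The proof of Theorem 1 is self-contained and never mentions VC dimension. It uses no boosting, compression, ghost sample, information theory or union bound over hypotheses. Theorem 2 needs just one cited result, the classical bound behind ordinary learning.

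**Fact** ([9, 10]; see [11, Theorem 6.8]). There is an absolute constant $C$ such that, if $\mathcal H$ has VC dimension $d$, then with probability at least $1-\delta$,
$$\Delta(S):=\sup_{h\in\mathcal H}|S\ell_h-D\ell_h|\le C\sqrt{\frac{d+\ln(2/\delta)}{n}}.$$

The original 1971 bound, which has an extra logarithm, already suffices for the theorem as stated in [1].

The Fact alone says nothing about robustness. Consider the thresholds $\mathbf 1[x\le\theta]$, with $x$ uniform on $\{1,\dots,N\}$ and all labels $0$. Every $\theta\in(0,1)$ makes no mistakes, so an ERM may write the whole sample into the digits of $\theta$. The adversary then outputs the indicator of the sample, which overfits by at least $1-n/N$.

## 2. The proof

By conditioning on the adversary's coins, we may assume that $h\mapsto f_h$ is deterministic. Define
$$u_h=f_h+\ell_h-1 .$$
This function takes values in $[-1,1]$. It is **nonnegative where $h$ is wrong and nonpositive where $h$ is right**.

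We want $u_h$ to have mean zero without disturbing these signs. To arrange this, add a blank example $\bot$, which $A$ ignores, and put $u_h(\bot)=-Du_h$. Let $w_1,\dots,w_m$ be independent, each equal to $\bot$ with probability $1/2$ and drawn from $D$ otherwise. Then $\mathbb E\,u_h(w_i)=0$ for every fixed $h$. Write
$$T_k(h)=\sum_{i\le k}u_h(w_i).$$

Hoeffding's inequality bounds $T_m(h)$ for a fixed $h$. The same bound holds for the hypothesis selected from the data.

**Lemma.** Let $\hat h=A(w_1,\dots,w_m)$. For every $s\ge0$,
$$\Pr[T_m(\hat h)\ge s]\le e^{-s^2/(2m)}.$$

*Proof.* Fix $\lambda\ge0$ and $1\le k\le m$. Let $h'$ be the output of $A$ when $w_k$ is deleted. We claim that
$$u_{\hat h}(w_k)\,e^{\lambda T_{k-1}(\hat h)}\ \le\ u_{h'}(w_k)\,e^{\lambda T_{k-1}(h')}.\tag{1}$$
If $\hat h=h'$, the two sides are equal. Otherwise, adding $w_k$ made $\hat h$ overtake $h'$. Since the tie-breaking order is fixed, this can happen only if $\hat h$ is right on $w_k$ and $h'$ is wrong on it. Then the left side is at most $0$ and the right side is at least $0$. This proves (1).

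The right side of (1) has mean zero, because $w_k$ is independent of the pair $(h',T_{k-1}(h'))$. So the left side has mean at most zero. By convexity, $e^{\lambda x}\le\cosh\lambda+x\sinh\lambda$ for $|x|\le1$. Taking $x=u_{\hat h}(w_k)$ and multiplying by $e^{\lambda T_{k-1}(\hat h)}$ gives
$$\mathbb E\,e^{\lambda T_k(\hat h)}\le\cosh\lambda\cdot\mathbb E\,e^{\lambda T_{k-1}(\hat h)}.$$
Hence $\mathbb E\,e^{\lambda T_m(\hat h)}\le(\cosh\lambda)^m\le e^{m\lambda^2/2}$. Apply Markov's inequality with $\lambda=s/m$. ∎

*Proof of Theorem 1.* Take $m=2n$ and condition on there being exactly $n$ blanks. This is the likeliest of the $2n+1$ possible counts, so it has probability at least $1/(2n+1)$. Under this conditioning the other entries form a sample $S\sim D^n$, we have $\hat h=A(S)$, and
$$\frac{T_{2n}(\hat h)}{n}=Su_{\hat h}-Du_{\hat h}=(Sf_{\hat h}-Df_{\hat h})-(D\ell_{\hat h}-S\ell_{\hat h}).$$
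The Lemma with $s=nt$ therefore gives
$$\Pr_{S\sim D^n}\big[Sf_{\hat h}-Df_{\hat h}\ge D\ell_{\hat h}-S\ell_{\hat h}+t\big]\le(2n+1)e^{-nt^2/4}.$$
Apply this also to the adversary $1-f_h$, and choose $t$ so that $(4n+2)e^{-nt^2/4}=\delta$. ∎

*Proof of Theorem 2.* Since $\hat h$ is an ERM, $D\ell_{\hat h}\le\inf_hD\ell_h+2\Delta(S)$. Also $D\ell_{\hat h}-S\ell_{\hat h}\le\Delta(S)$. Apply the Fact and Theorem 1, each with failure probability $\delta/2$. ∎

This completes the proof of the main theorem.

**Sources of the ideas.** The convexity step is Hoeffding's [12]. The observation that adding an example can only reduce an ERM's loss on that example is familiar from stability theory [13]. Padding with blanks is a binomial form of Poissonization. I have not seen inequality (1), or Theorem 1, elsewhere.

## 3. Two complements

Neither is needed for the proof above.

### 3.1. The optimal rate

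The term $\ln n$ in Theorem 2 comes only from conditioning on the number of blanks. It disappears if the learner creates the blanks itself.

**Theorem 3.** Keep each example independently with probability $1/2$, and run $A$ on the kept examples. This proper learner is $(\varepsilon,\delta)$-accurate and $(\varepsilon,\delta)$-robustly generalizing with
$$\varepsilon=O\left(\sqrt{\frac{d+\ln(2/\delta)}{n}}\right).$$

*Proof.* Let $K$ be the set of kept indices. Replacing the other examples by blanks gives the setting of the Lemma with $m=n$. With $u=u_{\hat h}$,
$$n(Su-Du)=T_n(\hat h)+(n-2|K|)\,Du+\sum_{i\notin K}\big(u(z_i)-Du\big).$$
Put $\eta=\delta/9$ and $s=\sqrt{2n\ln(1/\eta)}$. We bound the three terms in turn.

- By the Lemma, the first exceeds $s$ with probability at most $\eta$.
- The second is at most $\big|n-2|K|\big|$. By Hoeffding's inequality, this exceeds $s$ with probability at most $2\eta$.
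- Given $K$ and the kept examples, $u$ is fixed and the discarded examples are i.i.d. from $D$. By Hoeffding's inequality, the third exceeds $s$ with probability at most $\eta$.

Repeating the argument for $1-f_h$ gives $|Sf_{\hat h}-Df_{\hat h}|\le\Delta(S)+3s/n$, except with probability $8\eta$. The Fact, with failure probability $\eta$, now gives robust generalization.

For accuracy we may assume $s\le n/2$, since otherwise the claim is trivial with a suitable constant. Then $|K|\ge n/4$ except with probability $2\eta$. Condition on $K$ and apply the Fact to the kept examples, on which $\hat h$ is an ERM. ∎

Agnostic learning needs $\Omega((d+\log(1/\delta))/\varepsilon^2)$ examples even with no robustness requirement [11, Theorem 6.8]. So robust generalization costs only a constant factor in agnostic sample complexity.

### 3.2. Measurability and the well-ordering

The well-ordering causes no measurability problem when $D$ is discrete or $\mathcal H$ is countable. The same is true when a countable subclass realizes every labeling that $\mathcal H$ induces on a finite set, as for real thresholds and halfspaces. In that case one enumerates the subclass, and $A$ is still an exact ERM for $\mathcal H$.

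In general, the well-ordering can be avoided at the price of a logarithm and of exact empirical risk minimization. Let $B$ be any measurable ERM. We use a finite cover built from part of the sample, a device from private and stable learning [14, 15].

Put $k=\lceil\sqrt{n(d+\ln(2/\delta))}\,\rceil$. We may assume $k\le n/2$, since otherwise the bound below is trivial. Run $B$ on all $2^k$ labelings of the first $k$ instances, in lexicographic order, to get a finite ordered class $\mathcal H'\subseteq\mathcal H$. Then run $A$ for $\mathcal H'$ on the remaining examples.

Given the first $k$ examples, Theorem 2 applies to $\mathcal H'$. Putting those examples back changes the empirical average of any query by at most $k/n$. For accuracy, fix $h^*\in\mathcal H$ with error within $1/n$ of the infimum. The class $\mathcal H'$ contains the output of $B$ on the labeling by $h^*$. By the realizable PAC bound [11, Theorem 6.8], with probability at least $1-\delta/2$ this output disagrees with $h^*$ on mass $O((d\ln n+\ln(2/\delta))/k)$. Both guarantees therefore hold with
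$$\varepsilon=O\left(\ln n\,\sqrt{\frac{d+\ln(2/\delta)}{n}}\right).$$
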